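# Short proofs of rigidity for the Gagliardo–Nirenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Monticelli and Roncoroni proved two rigidity theorems for the Gagliardo–Nirenberg equation. One concerns critical points on manifolds with nonnegative Ricci curvature. The other concerns Euclidean solutions with sublinear annular mass. We give shorter proofs of both, at full strength. The first reduces to one Caccioppoli inequality. The second no longer needs the Gidas–Spruck theorem, blow-up analysis, or the uniqueness theory of radial ground states. We also extend their sharp pointwise estimate from $\mathbb R^n$ to all complete manifolds with nonnegative Ricci curvature.

## 1. Results

Manifolds are connected and without boundary. Throughout, $n\ge2$ and $1<p<\frac n{n-2}$, where the upper bound is $\infty$ if $n=2$. Put
$$
D=2p-n(p-1)>0,\qquad \tau=\frac{n(p-1)}{p\,[n+2-p(n-2)]}=\frac{2p-D}{p(D+2)}\in(0,1).
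$$
Let $\mathcal D^p(M)=\{u\in L^{p+1}\cap L^{2p}:|\nabla u|\in L^2\}$ and
$$
Q[u]=\frac{\|\nabla u\|_2^{\tau}\,\|u\|_{p+1}^{1-\tau}}{\|u\|_{2p}}.
$$
A *critical point* of $Q$ is a smooth nonconstant $u\in\mathcal D^p(M)$ with $\frac d{dt}\big|_{t=0}Q[u+t\varphi]=0$ for all $\varphi\in C_c^\infty(M)$.

**Theorem 1** ([CMR, Theorem 1.1]). *Let $(M^n,g)$ be complete with $\operatorname{Ric}\ge0$, and let $u$ be a positive critical point of $Q$. Then $M$ is isometric to $\mathbb R^n$, and $u=(c_1+c_2|x-x_0|^2)^{-1/(p-1)}$ for some $x_0\in\mathbb R^n$ and $c_1,c_2>0$.*

**Theorem 2** ([CMR, Theorem 1.2]). *Let $u\in C^2(\mathbb R^n)$ be a positive solution of $-\Delta u=u^{2p-1}-u^p$, and let $\mathcal M(R)=\int_{B_{2R}\setminus B_R}u^{p+1}$. If*
$$
\liminf_{R\to\infty}\mathcal M(R)/R=0, \tag{1}
$$
*then, for some $x_0\in\mathbb R^n$,*
$$
u=\Big(\frac D{2p}+\frac{(p-1)^2}{2D}|x-x_0|^2\Big)^{-1/(p-1)}. \tag{2}
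$$
*Conversely, every function (2) is a solution with $\mathcal M(R)=O(R^{-s})$, where $s=\frac{2(p+1)}{p-1}-n>0$.*

**Theorem 3.** *Let $(M^n,g)$ be complete with $\operatorname{Ric}\ge0$, and let $\lambda,\mu>0$. Every positive $C^2$ solution of*
$$
-\Delta u=\mu u^{2p-1}-\lambda u^p \tag{3}
$$
*satisfies $P\le1$, where*
$$
P:=\frac D{2\lambda}\,u^{-p-1}\Big(|\nabla u|^2+\frac\mu p\,u^{2p}\Big).
$$
*If $P=1$ at one point, then $M$ is isometric to $\mathbb R^n$ and, for some $x_0$,*
$$
u^{1-p}=\frac{\mu D}{2p\lambda}+\frac{\lambda(p-1)^2}{2D}|x-x_0|^2. \tag{4}
$$

### Previous work

Del Pino and Dolbeault [DD] found the minimizers of $Q$ on $\mathbb R^n$. Xia [X] and Balogh and Kristály [BK] proved rigidity results for the sharp inequality when $\operatorname{Ric}\ge0$. Theorems 1 and 2 are due to Catino, Monticelli and Roncoroni, as is Theorem 3 for $M=\mathbb R^n$ [CMR, Theorem 1.4]. I know of no proofs other than theirs.

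### What is new

**Theorem 1.** The proof in [CMR] first bounds $u$ from below, using a barrier, weak Laplacian comparison and a maximum principle on an exterior domain. This bound controls the error in a weighted Hessian estimate. We remove both steps. The function $\psi=P^{1/(p+1)}$ is a subsolution where $\psi>1$, and finite energy says exactly that $u\psi\in L^{p+1}$. One Caccioppoli inequality then suffices, with no pointwise information on $u$.

**Theorem 2.** We make three replacements.

| Task | Tools in [CMR] | Here |
|---|---|---|
| A priori bounds | Gidas–Spruck theorem, doubling lemma, blow-up, Harnack inequality, Keller–Osserman estimate, barriers | One test function (§4) |
| Auxiliary half-space solution | Clément–Sweers theorem, exhaustion, boundary $W^{2,q}$ and Schauder estimates | Iteration of an explicit convolution |
| Identifying the solution | Radial symmetry and monotonicity, then the uniqueness theorems of Pucci–Serrin and Serrin–Tang | Decay, then Pohozaev's identity, whose integrand has a sign because $P\le1$ |

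**Theorem 3.** The statement on manifolds appears to be new.

### Ideas taken from elsewhere

The function $P$, relations (7) and (10), and the flux comparison with a half-space solution in Lemma 6 come from [CMR]. All are proved here.

Testing with powers of a $P$-function follows the proof of the Gidas–Spruck theorem by Ciraolo, Farina and Polvara [CFP]. Inequality (8) is a refined Kato inequality. Its counterpart for the critical Sobolev equation, with the limiting exponent, appears in [HSW, Lemmas 2.4 and 3.1], where the Kato inequality is credited to Sun and Wang; see also [Su]. The Caccioppoli argument is as in [BCN], Lemma 5 is the test function method of [MP], and monotone iteration is classical [Sa].

### Standard facts used

We use interior elliptic regularity (positive solutions of (3) are smooth), Bochner's formula, the strong maximum principle, Hopf's lemma, and the following three facts.

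* **Bishop.** If $M^n$ is complete and $\operatorname{Ric}\ge0$, then $|B_R|\le C_nR^n$.
* **Tashiro** [T]. A complete manifold carrying a function with $\nabla^2v=g$ is isometric to $\mathbb R^n$.
* **Interior gradient estimate** [GT, §3.4]. If $w\in C^2(\mathbb R^n)$ and $B=B_r(x)$, then $|\nabla w(x)|\le C_n\big(r^{-1}\sup_B|w|+r\sup_B|\Delta w|\big)$.

Balls $B_R$ are centered at a fixed point $o$, which is the origin in Theorem 2. We use the cutoff $\eta_R=\min\{1,(2-d(o,\cdot)/R)_+\}$. It equals $1$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $|\nabla\eta_R|\le1/R$. Constants $C$ never depend on $R$.

## 2. The basic computation

Let $u>0$ solve (3) on a complete manifold with $\operatorname{Ric}\ge0$. Set
$$
N=\frac{2p}{p-1},\qquad m=N-n=\frac D{p-1}>0,\qquad v=a\,u^{1-p},\quad\text{where } a=\frac D{\lambda(p-1)^2}.
$$
Note that $v^{2-N}$ is a constant multiple of $u^2$. By the chain rule, the definition of $P$ and equation (3) become, respectively,
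$$
2vP=|\nabla v|^2+k,\qquad \Delta v=NP-m, \tag{5}
$$
where $k=aD\mu/(p\lambda)>0$.

Put $T=\nabla^2v-Pg$ and $E=|T|^2+mP(P-1)$. From (5),
$$
v\nabla P=T\nabla v,\qquad \operatorname{tr}T=m(P-1). \tag{6}
$$
Apply $\frac12\Delta$ to the first equation of (5). Bochner's formula and $\operatorname{Ric}\ge0$ give
$$
v\Delta P+2\langle\nabla v,\nabla P\rangle+P\Delta v\ \ge\ |\nabla^2v|^2+N\langle\nabla v,\nabla P\rangle .
$$
Since $|\nabla^2v|^2-P\Delta v=|T|^2+P\operatorname{tr}T=E$, this says
$$
\operatorname{div}(v^{2-N}\nabla P)\ \ge\ v^{1-N}E. \tag{7}
$$

Consider a point where $P\ge1$. Let $t_1,\dots,t_n$ be the eigenvalues of $T$, with $|t_1|$ largest. By (6), $t_1=m(P-1)-t_2-\dots-t_n$, so Cauchy–Schwarz gives
$$
t_1^2\le(m+n-1)\big(m(P-1)^2+t_2^2+\dots+t_n^2\big)\le(N-1)(E-t_1^2).
$$
Hence $t_1^2\le\frac{N-1}NE=\frac{p+1}{2p}E$. Also $v^2|\nabla P|^2\le t_1^2|\nabla v|^2\le2vP\,t_1^2$, by (6) and (5). Therefore
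$$
\frac{v|\nabla P|^2}P\le\frac{p+1}p\,E\qquad\text{on }\{P\ge1\}. \tag{8}
$$
By (7), (8) and the product rule, for every $\gamma\ge\frac1{p+1}$,
$$
\operatorname{div}\big(v^{2-N}P^{\gamma-1}\nabla P\big)\ \ge\ \kappa_\gamma\,v^{1-N}P^{\gamma-1}E\qquad\text{on }\{P\ge1\}, \tag{9}
$$
where $\kappa_\gamma=1-\frac{p+1}p(1-\gamma)_+$. This constant is zero for $\gamma=\frac1{p+1}$ and positive for larger $\gamma$.

**Lemma 4.** *If $P\equiv1$, then $M$ is isometric to $\mathbb R^n$ and (4) holds.*

*Proof.* By (7), $T=0$, so $\nabla^2v=g$. By Tashiro's theorem $M=\mathbb R^n$, and then $v=v(x_0)+\frac12|x-x_0|^2$ for some $x_0$. By (5), $v(x_0)=k/2$. Dividing by $a$ gives (4). ∎

## 3. Proof of Theorem 1

Let $I_1=\int|\nabla u|^2$, $I_2=\int u^{p+1}$ and $I_3=\int u^{2p}$. Differentiating $\log Q$ shows that $u$ solves (3) with
$$
\lambda=\frac{(1-\tau)I_1}{\tau I_2},\qquad \mu=\frac{I_1}{\tau I_3}.
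$$
Since $p\tau+1=\frac{2(p+1)}{D+2}$ and $p(1-\tau)=\frac{D(p+1)}{D+2}$, we get
$$
\int u^{p+1}P=\frac D{2\lambda}\Big(I_1+\frac\mu pI_3\Big)=\frac{D(p\tau+1)}{2p(1-\tau)}\,I_2=\int u^{p+1}. \tag{10}
$$

Let $\psi=P^{1/(p+1)}$ and $\sigma=(\psi-1)_+$. By (10), $u\psi\in L^{p+1}$. By (9) with $\gamma=\frac1{p+1}$, we have $\sigma\operatorname{div}(u^2\nabla\psi)\ge0$ on $M$. Multiply by $\eta_R^2$, integrate by parts, and apply the Cauchy–Schwarz and Hölder inequalities:
$$
\int\eta_R^2u^2|\nabla\sigma|^2\le4\int u^2\sigma^2|\nabla\eta_R|^2\le\frac4{R^2}\,\|u\psi\|_{p+1}^2\,|B_{2R}|^{\frac{p-1}{p+1}}.
$$
The right side tends to $0$ by Bishop's bound, because $n(p-1)<2p<2(p+1)$. So $\sigma$ is constant. Thus either $P>1$ everywhere or $P\le1$ everywhere, and (10) forces $P\equiv1$. Lemma 4 completes the proof. ∎

## 4. Proof of Theorem 3

**Lemma 5.** *Let $M^n$ be complete with $\operatorname{Ric}\ge0$, and let $q>n$. Let $X$ be a $C^1$ vector field and $G,b\ge0$ continuous functions with*
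$$
\operatorname{div}X\ge G-b,\qquad |X|\le CG^{1-1/q}.
$$
*Then $\int G\le2\int b$.*

*Proof.* Test with $\eta_R^q$ and use Young's inequality and Bishop's bound:
$$
\int\eta_R^qG\le\int b+\frac CR\int_{B_{2R}}(\eta_R^qG)^{1-1/q}\le\int b+\frac12\int\eta_R^qG+CR^{n-q}.
$$
Absorb the middle term and let $R\to\infty$. ∎

We use this lemma twice, both times with $q=2N-2=\frac{2(p+1)}{p-1}>n$.

*Proof of Theorem 3.* Fix $t>1$. Choose a smooth nondecreasing $\omega:\mathbb R\to[0,1]$ that is positive exactly on $(t,\infty)$. Take $\gamma=N-2=\frac2{p-1}>\frac1{p+1}$, so that $\kappa_\gamma>0$, and put
$$
X=\omega(P)\,v^{2-N}P^{N-3}\nabla P,\qquad G=\kappa_\gamma\,\omega(P)\,v^{1-N}P^{N-3}E\ \ge0.
$$
Since $\omega'\ge0$, inequality (9) gives $\operatorname{div}X\ge G$ on $M$.

On $\{P>t\}$ we have $E\ge m(1-1/t)P^2$. Hence
$$
\omega(P)\,(P/v)^{N-1}\le CG\qquad\text{on }M. \tag{11}
$$
By (8), and then by (11) and $\omega\le1$,
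$$
|X|^2\le C\,\omega(P)\,(P/v)^{N-2}\,G\le C\,G^{\frac{N-2}{N-1}+1}=C\,G^{2(1-1/q)}.
$$
Lemma 5 with $b=0$ gives $G\equiv0$, so $P\le t$ by (11). As $t>1$ was arbitrary, $P\le1$.

By (7), the nonnegative function $1-P$ satisfies
$$
\operatorname{div}\big(v^{2-N}\nabla(1-P)\big)\le m\,v^{1-N}(1-P).
$$
If it vanishes at one point, it vanishes identically by the strong maximum principle, and Lemma 4 applies. ∎

## 5. Proof of Theorem 2

Now $M=\mathbb R^n$ and $\lambda=\mu=1$. Write
$$
f(t)=t^{2p-1}-t^p,\qquad F(t)=\frac{t^{2p}}{2p}-\frac{t^{p+1}}{p+1}.
$$
Theorem 3 gives
$$
u\le C,\qquad|\nabla u|\le Cu^{(p+1)/2}. \tag{12}
$$
In particular, $u$ is Lipschitz. By (5) we also have $|\nabla v|^2\le2v$, so $\rho:=\sqrt{v/2}$ is $\frac12$-Lipschitz. Since $\rho$ is a constant multiple of $u^{-(p-1)/2}$, it follows that
$$
u\le Cu(x)\quad\text{on }B_{\rho(x)}(x),\qquad\qquad u(x)^{-(p-1)/2}\le C(1+|x|). \tag{13}
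$$

For a $C^2$ solution $z\ge0$ of $-\Delta z=f(z)$ and a vector field $\xi$, put
$$
J_\xi[z]=(\xi\cdot\nabla z)\nabla z-\big(\tfrac12|\nabla z|^2-F(z)\big)\xi .
$$
Direct differentiation gives the Pohozaev identities for a constant vector $e$ and for $\xi=x$:
$$
\operatorname{div}J_e[z]=0,\qquad \operatorname{div}J_x[z]=\big(1-\tfrac n2\big)|\nabla z|^2+nF(z). \tag{14}
$$

**Lemma 6.** *Assume (1). If $e$ is a unit vector and $\partial_eu(x_1)=0$, then $u$ is symmetric about the hyperplane $\Pi$ through $x_1$ orthogonal to $e$.*

*Proof.* Let $H=\{(x-x_1)\cdot e>0\}$. Let $x^*$ be the reflection of $x$ in $\Pi$, and put $u^*(x)=u(x^*)$.

*A solution below $u$ and $u^*$.* The function $\phi(t)=f(t)+pt$ is $C^1$ and nondecreasing on $[0,\infty)$, with $\phi(0)=0$. Let
$$
K(x)=\int_0^\infty(4\pi t)^{-n/2}e^{-pt-|x|^2/(4t)}\,dt
$$
be the fundamental solution of $p-\Delta$. It is positive and radially decreasing, and $K,\nabla K\in L^1$. Since $u$ is bounded and $(p-\Delta)u=\phi(u)$, we have $u=K*\phi(u)$.

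For $h\in L^\infty(H)$, let $Sh$ be the convolution of $K$ with the odd extension of $h$ across $\Pi$:
$$
Sh(x)=\int_H\big(K(x-y)-K(x-y^*)\big)h(y)\,dy .
$$
The kernel is positive for $x,y\in H$. On $H$ we have $S\phi(u)\le u$ and $S[\phi(u)-\phi(u^*)]=u-u^*$. Consider the map
$$
\Phi(z)=u-S[\phi(u)-\phi(z)]
$$
on bounded nonnegative functions on $H$. It preserves order, fixes $u$ and $u^*$, and satisfies $\Phi(0)\ge0$. So the iterates $\Phi^j(0)$ increase and stay below $u$ and $u^*$. By dominated convergence their limit $z$ is a fixed point, and
$$
0\le z\le\min\{u,u^*\}\quad\text{in }H.
$$

Thus $z=u-w$, where $w=S[\phi(u)-\phi(z)]$ is odd across $\Pi$ and Lipschitz on $\mathbb R^n$. In particular $z=u$ on $\Pi$, so the odd extension of $\phi(u)-\phi(z)$ is Lipschitz too. Since $\nabla K\in L^1$, it follows that $w\in C^2(\mathbb R^n)$. Hence $z\in C^2(\overline H)$ and $(p-\Delta)z=\phi(z)$, that is, $-\Delta z=f(z)$.

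*Its gradient.* On $H$ we have $|w|\le u$ and $|\Delta w|=|f(u)-f(z)|\le Cu^p$. Fix $x\in H$ and let $B=B_{\rho(x)}(x)$. Reflection maps $B\setminus H$ into $B\cap\overline H$. So, by oddness and (13), $|w|\le Cu(x)$ and $|\Delta w|\le Cu(x)^p$ on all of $B$. The interior gradient estimate gives $|\nabla w(x)|\le Cu(x)^{(p+1)/2}$. With (12) and (14), this shows that $J=J_e[z]-J_e[u]$ satisfies
$$
|J|\le Cu^{p+1},\qquad\operatorname{div}J=0\qquad\text{in }H.
$$

*The flux through $\Pi$.* On $\Pi$ we have $z=u=u^*$. Therefore $\partial_ez\le\min\{\partial_eu,\partial_eu^*\}=-|\partial_eu|$ there, and
$$
J\cdot e=\tfrac12\big((\partial_ez)^2-(\partial_eu)^2\big)\ge0\quad\text{on }\Pi.
$$
By the divergence theorem,
$$
\int_\Pi\eta_R\,J\cdot e=-\int_HJ\cdot\nabla\eta_R\le C\,\mathcal M(R)/R .
$$
So (1) gives $J\cdot e\equiv0$ on $\Pi$. In particular $\partial_ez(x_1)=0$.

The functions $u-z$ and $u^*-z$ are nonnegative supersolutions of $p-\Delta$ in $H$. Both vanish at $x_1$ together with their normal derivatives. By Hopf's lemma and the strong maximum principle, both vanish identically. Hence $u=u^*$. ∎

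*Proof of Theorem 2.* Assume (1).

**Step 1: $u\to0$ at infinity.** We first show that, for every $\varepsilon>0$, each connected component of $\{u>\varepsilon\}$ is bounded. An unbounded component would meet every large sphere $\partial B_r$. Since $u$ is Lipschitz, $u\ge\varepsilon/2$ on a ball of fixed radius $\delta$ about each point of the component. For large $R$, the spheres of radii $R+\delta,R+3\delta,\dots$ would then supply $\lfloor R/(2\delta)\rfloor$ disjoint such balls in $B_{2R}\setminus B_R$. This contradicts (1).

Next, $\nabla u$ has at most one zero. Suppose it vanished at two distinct points. By Lemma 6, $u$ would be even about both points along the line joining them, hence periodic on that line. The line would then lie in some set $\{u>\varepsilon\}$, which we have just excluded.

Each component of $\{u>\varepsilon\}$ is bounded, so it contains a local maximum of $u$. Hence there is at most one component, and $\{u>\varepsilon\}$ is bounded for every $\varepsilon>0$.

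**Step 2: $u\in L^{p+1}$.** By Step 1, $b=(u^{2p}-\frac12u^{p+1})_+$ has compact support. We have
$$
\operatorname{div}(u\nabla u)=|\nabla u|^2+u^{p+1}-u^{2p}\ \ge\ \tfrac12u^{p+1}-b. \tag{15}
$$
By (12), $|u\nabla u|\le Cu^{(p+3)/2}=C(u^{p+1})^{1-1/q}$. Lemma 5 gives $u\in L^{p+1}$, so $\mathcal M(R)\to0$.

**Step 3: $P\equiv1$.** Let $Y=(n-1)u\nabla u+(p+1)J_x[u]$. By (14) and the equality in (15),
$$
\operatorname{div}Y=\frac D2|\nabla u|^2+\frac D{2p}u^{2p}-u^{p+1}=u^{p+1}(P-1).
$$
By (12) and (13), $|Y|\le C(1+|x|)u^{p+1}$. Since $P\le1$, for $R\ge1$ we obtain
$$
0\le\int\eta_R\,u^{p+1}(1-P)=\int Y\cdot\nabla\eta_R\le C\,\mathcal M(R)\longrightarrow0 .
$$
Hence $P\equiv1$, and Lemma 4 gives (2).

**The converse.** If $u$ is given by (2), then $v=\frac12(k+|x-x_0|^2)$. The first equation of (5) gives $P\equiv1$, and $\Delta v=n=N-m$. So the second equation of (5) holds, and it is equivalent to (3). Finally, $u^{p+1}=O(|x|^{-2(p+1)/(p-1)})$ gives $\mathcal M(R)=O(R^{-s})$. ∎

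**Remark.** Step 2 uses only $u\to0$, and Step 3 uses only $u\in L^{p+1}$. The functions (2) lie in $\mathcal D^p(\mathbb R^n)$. So the proof also gives the equivalences of [CMR, Corollary 1.3]: for a positive solution, each of the conditions (1), $u\to0$, $u\in L^{p+1}$ and $u\in\mathcal D^p$ is equivalent to (2).

## References

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69–94.

[BK] Z. M. Balogh, A. Kristály, *Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature*, Math. Ann. 385 (2023), 1747–1773.

[CFP] G. Ciraolo, A. Farina, C. C. Polvara, *Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a P-function approach*, arXiv:2406.13699.

[CMR] G. Catino, D. D. Monticelli, A. Roncoroni, *The Gagliardo–Nirenberg equation on Riemannian manifolds*, arXiv:2610.28218.

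[DD] M. Del Pino, J. Dolbeault, *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81 (2002), 847–875.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HSW] J. He, L. Sun, Y. Wang, *Rigidity for the critical p-Laplace equation on Riemannian manifolds*, arXiv:2612.13249.

[MP] E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).

[Sa] D. H. Sattinger, *Monotone methods in nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 21 (1972), 979–1000.

[Su] L. Sun, *Sharp gradient comparison and rigidity for semilinear equations on manifolds*, arXiv:2610.34207.

[T] Y. Tashiro, *Complete Riemannian manifolds and some vector fields*, Trans. Amer. Math. Soc. 117 (1965), 251–275.

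[X] C. Xia, *The Gagliardo–Nirenberg inequalities and manifolds of non-negative Ricci curvature*, J. Funct. Anal. 224 (2005), 230–241.
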